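\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[lemma]{Notation}

\newcommand{\oo}{^\circ}
\newcommand{\rk}{\operatorname{rk}}

\title[Strong embedding in minimal connected simple groups]
{Strong embedding in minimal connected simple groups of odd type:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

According to the Algebraicity Conjecture of Cherlin and Zilber, every
infinite simple group of finite Morley rank is an algebraic group over an
algebraically closed field. Borovik's approach to the conjecture sorts
groups by their Sylow $2$-subgroups. Those of \emph{odd type} are the ones
expected to be algebraic in characteristic other than two, and the analysis
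of large groups of this type ends with a configuration involving a strongly
embedded subgroup. Burdges, Cherlin and Jaligot eliminated that
configuration as follows.

\begin{theorem}[\cite{BCJ}]\label{main}
If a minimal connected simple group $G$ of finite Morley rank and odd type
has a proper definable strongly embedded subgroup $M$, then the Pr\"ufer
$2$-rank of $G$ is one.
\end{theorem}

In \cite[\S2.1]{BCJ} this is combined with earlier work to bound by two the
Pr\"ufer $2$-rank of a nonalgebraic simple $K^*$-group of odd type. Our
purpose is to give a short proof of Theorem \ref{main} which uses only basic
material from the textbook \cite{BN}.

We recall the terminology. An infinite simple group of finite Morley rank is
\emph{minimal connected simple} if its proper definable connected subgroups
are solvable. A \emph{$2$-torus} is a divisible abelian $2$-group. A group
has \emph{odd type} if its Sylow $2$-subgroups are finite extensions of
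nontrivial $2$-tori, and the number of quasicyclic factors in such a torus
is its \emph{Pr\"ufer $2$-rank}. A proper subgroup $M$ of $G$ is
\emph{strongly embedded} if $M$ contains an involution while $M\cap M^g$
contains none for $g\in G\setminus M$.

The proof in \cite{BCJ}, which builds on the treatment of tame groups in
\cite{CJ}, has two cases, depending on whether the involutions of $B=M\oo$
are central in $B$. The central case is settled by computing the rank of a
set $BC(\sigma)B$ with $\sigma\in M\setminus B$. The other case is much
longer, and relies on characteristic zero unipotence, Carter subgroups, and
the study of intersections of Borel subgroups in \cite{Bu}. Alt\i nel,
Burdges and Fr\'econ \cite[Theorem 11.1]{ABF} simplified one of the two
halves by means of their theorem that nonnilpotent generous Borel subgroups
are self-normalizing. That theorem rests in turn on an analysis of Weyl
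groups continuing \cite{BD}. Deloro and Jaligot \cite{DJ} later absorbed
Theorem \ref{main} into a classification of $N_\circ^\circ$-groups, again
using the unipotence theory, along with the torality theorems of \cite{BC}.
None of these tools is needed below, and the two cases are treated together.

The argument runs as follows. In \S\ref{sec:first} we show that a generic
element of $G$ lies in exactly one conjugate of $M$, and that $B$ contains
the full centralizer of each of its involutions. A classical property of
strong embedding then shows that \emph{every} coset of $B$ outside $M$
contains an involution. The corresponding statement in \cite{BCJ} concerns
generic cosets in the central case, and having it for all cosets is the main
source of the simplification. After some remarks on torsion in
\S\ref{sec:torsion}, we apply it twice in \S\ref{sec:conclusion}, assuming
that the Pr\"ufer $2$-rank is at least two. The first application produces
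an element $\sigma\in M$ of prime order inverted by an involution
$w\notin M$. The second shows that $C(\sigma)\le M\cap M^w$. It follows that
a generic element of $G$ lies in two conjugates of $M$, which is a
contradiction.

Several ingredients are borrowed, although we prove them all here. Lemma
\ref{dihedral} is classical; see \cite{Be} for finite groups and
\cite[Chapter 10]{BN} for groups of finite Morley rank. The lemmas of
\S\ref{sec:torsion} are versions of preliminary lemmas in
\cite[\S\S2, 3, 6]{BCJ}. Lemma \ref{key} is related to the disjointness of
the two generic sets in \cite[\S4]{BCJ}. The method of making the conjugates
of a coset $\sigma C\oo(\sigma)$ generic, used in Lemma \ref{second}, comes
from \cite{BBC,BC}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definable hulls}

We write $x^g=g^{-1}xg$, $[x,g]=x^{-1}x^g$ and $Y^G=\bigcup_{g\in G}Y^g$.
The smallest definable subgroup containing $x$ is denoted by $d(x)$. It is
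abelian, and an element which inverts $x$ inverts all of $d(x)$.

\begin{lemma}\label{lifting}
In a group of finite Morley rank, the following hold for any prime $p$.
\begin{enumerate}
\item A definable abelian subgroup with no element of order $p$ is uniquely
$p$-divisible.
\item If $x$ normalizes a definable subgroup $K$ and has order $p$ modulo
$K$, then $d(x)$ contains an element of order $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the $p$th power map is an injective definable endomorphism. Its image
has the same rank and degree as the group, so it is onto. In (2) the group
$d(x)$ has a quotient of order $p$, so it is not $p$-divisible, and (1)
applies.
\end{proof}

\subsection{The context of Theorem \ref{main}}

From now on $G$ and $M$ are as in Theorem \ref{main}. Centralizers and
normalizers without subscripts are taken in $G$.

\begin{lemma}\label{dihedral}
Let $i$ be an involution of $M$.
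\begin{enumerate}
\item If $i^g\in M$, then $g\in M$. In particular $C(i)\le M$.
\item If $g\notin M$, then the coset $C(i)g$ contains an involution.
\item If $H$ is a definable subgroup with $i\in H\not\le M$, then all
involutions of $H$ are conjugate in $H$.
\item All involutions of $G$ are conjugate, and all involutions of $M$ are
conjugate in $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $i^g$ is an involution of $M\cap M^g$.

Let $j$ be an involution outside $M$. Both $i$ and $j$ invert $d(ij)$. An
involution $k\in d(ij)$ would therefore satisfy $k\in C(i)\le M$ and then
$j\in C(k)\le M$. So there is no such $k$, and $ij=a^2$ for some
$a\in d(ij)$. Thus
\[
u=ia\ \hbox{ is an involution, and }\ i^u=ia^2=j.\leqno(*)
\]

For (2), apply $(*)$ with $j=i^g$ to get $u\in C(i)g$. In (3), the set
$H\setminus M$ contains a conjugate of $i$, by (1). By $(*)$, each
involution of $H\cap M$ is conjugate in $H$ to each involution of
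$H\setminus M$, and (3) follows. Finally (4) follows from (3) with $H=G$,
together with (1).
\end{proof}

\begin{notation}
Set $B=M\oo$. Let $S$ be the connected component of a Sylow $2$-subgroup of
$G$, chosen by Lemma \ref{dihedral} (4) so as to contain an involution of
$M$.
\end{notation}

The group $B$ is solvable. As $S$ is abelian it lies in $M$, and as it is
divisible it lies in $B$. Since the involutions of $M$ are conjugate in $M$,
\[
\hbox{every involution of $M$ lies in $B$.}
\]

\section{Background material}\label{sec:background}

\subsection{Unipotence}

A definable connected nilpotent $p$-group of bounded exponent is called
\emph{$p$-unipotent}.

\begin{fact}[{\cite[Theorems 6.8, 6.9, 9.21]{BN}}]\label{solvable}
Let $H$ be a connected solvable group of finite Morley rank, and $p$ a
prime.
\begin{enumerate}
\item $H$ has a $p$-unipotent subgroup $U_p(H)$ which contains all the
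others.
\item If $U_p(H)=1$, then the $p$-elements of $H'$ are central in $H$.
\end{enumerate}
\end{fact}

Both points are standard consequences of the cited structure theorems. The
quotient $H/F\oo(H)$ is divisible abelian, and $F\oo(H)$ is the central
product of a connected group of bounded exponent, whose $p$-part is
$U_p(H)$, with a divisible group. The latter has finitely many elements of
each finite order, and the connected group $H$ must centralize these.

As $G$ has odd type, $U_2(H)=1$ for all definable connected solvable
$H\le G$.

\begin{fact}[{\cite[Lemma 6.3, Corollary 6.20]{BN}}]\label{nilpotent}
Let $U$ be a nontrivial $p$-unipotent subgroup of a group of finite Morley
rank.
\begin{enumerate}
\item If $Q<U$ is definable, then $N_U(Q)/Q$ is infinite.
\item If an element $x$ of order $p$ normalizes $U$, then $C_U(x)$ is
infinite.
\end{enumerate}
\end{fact}

\subsection{Hall subgroups}

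\begin{fact}[{\cite[Theorem 9.35]{BN}}]\label{hall}
For any set $\pi$ of primes, the maximal $\pi$-subgroups of a solvable group
of finite Morley rank are conjugate.
\end{fact}

\subsection{Genericity}

A definable subset of $G$ is \emph{generic} if it has the same rank as $G$.
As $G$ is connected, any two generic subsets meet.

\begin{lemma}\label{generic}
Let $L$ be a definable subgroup of $G$, and $Y$ a definable subset of $G$
normalized by $L$. If $\rk(Y)=\rk(L)$ and $Y\cap Y^g=\emptyset$ for all
$g\notin L$, then $Y^G$ is generic.
\end{lemma}

\begin{proof}
The set $Y^G$ is the disjoint union of a definable family of sets of rank
$\rk(L)$, indexed by the cosets of $L$ in $G$.
\end{proof}

\section{The first generic subset}\label{sec:first}

\begin{notation}
Set $M^*=M\setminus\bigcup_{g\notin M}M^g$.
\end{notation}

This set is definable and normalized by $M$. By strong embedding, it
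contains every $x\in M$ such that $d(x)$ contains an involution.

\begin{lemma}\label{half}
If $i$ is an involution of $M$ and $c\in C(i)$, then
$\rk(M^*\cap cB)=\rk(M)$.
\end{lemma}

\begin{proof}
There is a definable normal subgroup $N$ of $M$, without involutions, such
that $[i,B]\le N$. Indeed, if $B'$ has no involutions we take $N=B'$.
Otherwise some involution is central in $B$, by Fact \ref{solvable}. Then so
is its $M$-conjugate $i$, and we take $N=1$.

We claim that for each $x\in cB$,
\[
x\in M^*\quad\hbox{or}\quad xi\in M^*.
\]
Suppose that $x\notin M^*$. Then $d(x)$ has no involutions, so by Lemma
\ref{lifting} (2) neither has $d(x)N/N$. Hence the definable group $K=d(x)N$
has no involutions. Now $[i,x]\in[i,B]\le N$, so $i$ centralizes $K/N$ and
normalizes $K$. As $x\in K$ and $i\notin K$, the element $xi$ has order two
modulo $K$. So $d(xi)$ contains an involution, and $xi\in M^*$.

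Since $i\in B$, the claim shows that $cB$ is covered by $M^*\cap cB$ and its
translate $(M^*\cap cB)i$. The lemma follows.
\end{proof}

\begin{lemma}\label{first}
The set $(M^*)^G$ is generic in $G$, and $C(i)\le B$ for every involution
$i$ of $M$.
\end{lemma}

\begin{proof}
Let $Y_1=M^*\cap B$ and $Y_2=M^*\setminus B$. These sets are normalized by
$M$, and neither meets $M^g$ for $g\notin M$. In particular $Y_1^G$ and
$Y_2^G$ are disjoint.

Lemma \ref{half} with $c=1$ gives $\rk(Y_1)=\rk(M)$, so $Y_1^G$ is generic
by Lemma \ref{generic}. If there were an element $c\in C(i)\setminus B$, the
same two lemmas would make $Y_2^G$ generic as well, which is impossible.
\end{proof}

The inclusion $C(i)\le B$ can also be deduced from the torality theorem of
\cite{BC} and the main result of \cite{De}. Combining it with Lemma
\ref{dihedral} (2), we obtain our principal tool.

\begin{corollary}\label{cosets}
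Every element of $G\setminus M$ has the form $bu$, with $b\in B$ and $u$ an
involution.
\end{corollary}

\section{Torsion in intersections}\label{sec:torsion}

The Pr\"ufer $2$-rank of $G$ is positive, as $G$ has odd type. For the rest
of the paper we suppose, toward a contradiction, that
\[
\hbox{$S$ contains a four-group.}\leqno(\dag)
\]

\begin{lemma}\label{blackhole}
We have $B<M$. Any proper definable connected subgroup of $G$ containing a
four-subgroup of $M$ is contained in $B$.
\end{lemma}

\begin{proof}
Let $H$ be such a subgroup, and $\langle i,j\rangle\le H\cap M$ a
four-group. The involutions of $H$ are not all conjugate in $H$. For if
$j=i^h$ with $h\in H$, then $ij=[i,h]$ is central in $H$ by Fact
\ref{solvable}, and so is not conjugate to $i$.

By Lemma \ref{dihedral} (3) it follows that $H\le M$, and hence $H\le B$.
Taking $H=B$, as $(\dag)$ allows, we get $B\ne M$ from Lemma
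\ref{dihedral} (4).
\end{proof}

\begin{lemma}\label{unipotent}
Let $p$ be a prime. If $M\cap M^g$ contains an element $x$ of order $p$ for
some $g\notin M$, then $p$ is odd and $U_p(B)=1$.
\end{lemma}

\begin{proof}
Strong embedding gives $p\ne2$. Suppose that $U=U_p(B)$ is nontrivial. We
show first that, for $H<G$ definable and connected,
\[
\hbox{if $H\cap U$ is infinite, then $H\le B$.}\leqno(*)
\]
Take a counterexample $H$ with $Q=(H\cap U)\oo$ of maximal rank. Then
$N\oo(Q)\le B$. This follows from Lemma \ref{blackhole} if $Q=U$, and from
Fact \ref{nilpotent} (1) and maximality if $Q<U$. Now $Q\le U_p(H)$, and
$N\oo_{U_p(H)}(Q)$ is a $p$-unipotent subgroup of $H\cap B$, so it lies in
$(H\cap U)\oo=Q$. By Fact \ref{nilpotent} (1) we have $Q=U_p(H)$. Thus
$H\le N\oo(Q)\le B$, and $(*)$ is proved.

The element $x$ normalizes both $U$ and $U^g$, so $C\oo(x)$ meets each of
them in an infinite group, by Fact \ref{nilpotent} (2). The conjugate of
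$(*)$ by $g$ gives $C\oo(x)\le B^g$. Hence $B^g\cap U$ is infinite, and
$(*)$ gives $B^g\le B$. This contradicts strong embedding.
\end{proof}

\begin{lemma}\label{semisimple}
Let $p$ be an odd prime with $U_p(B)=1$, and let $x\in B$ have order $p$.
\begin{enumerate}
\item If $x\in B^g$, then $g\in M$.
\item No involution of $G$ inverts $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $R$ be a maximal $\{2,p\}$-subgroup of $B$ containing $x$. By Fact
\ref{hall}, it contains a conjugate $S_1$ of $S$. By Fact \ref{solvable} we
have $R'\le Z(B)$, so $R$ is nilpotent and $x$ centralizes $S_1$. Thus
$S_1\le C\oo(x)$, and Lemma \ref{blackhole} gives $C\oo(x)\le B$. If
$x\in B^g$, then in the same way $C\oo(x)\le B^g$. So $S_1\le M\cap M^g$,
and $g\in M$.

2. Suppose that the involution $u$ inverts $x$. Then $x\in B^u$, so $u\in M$
by (1), and hence $u\in B$. Now $x^2=[u,x]\in B'$ is central in $B$ by Fact
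\ref{solvable}. But $u$ inverts $x^2$, which has odd order $p$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\subsection{The element $\sigma$}

Fix an involution $w\notin M$. By Lemma \ref{blackhole} there is an element
$m\in M\setminus B$, and by Corollary \ref{cosets} we may write $mw=bv$ with
$b\in B$ and $v$ an involution. Then
\[
t=b^{-1}m=vw
\]
lies in $M\setminus B$ and is inverted by $w$. So $d(t)$ is a subgroup of
$M\cap M^w$ inverted by $w$. Some power of $t$ has prime order modulo $B$,
so $d(t)$ contains an element of prime order, by Lemma \ref{lifting} (2).

\begin{notation}
Fix $\sigma\in M\cap M^w$, of prime order $p$, with $\sigma^w=\sigma^{-1}$.
\end{notation}

By Lemma \ref{unipotent}, $p$ is odd and $U_p(B)=1$. Strong embedding and
Lemma \ref{semisimple} (1) now give the following.
\[
\hbox{For $g\notin M$, the group $B\cap B^g$ has no element of order $2$ or
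$p$.}\leqno({\rm A})
\]
By Lemma \ref{semisimple} (2), $\sigma$ lies in no conjugate of $B$. On the
other hand the centralizer of any involution lies in a conjugate of $B$, by
Lemmas \ref{dihedral} (4) and \ref{first}. Therefore
\[
\hbox{$\sigma$ commutes with no involution.}\leqno({\rm B})
\]

\begin{lemma}\label{key}
$C(\sigma)\le M\cap M^w$.
\end{lemma}

\begin{proof}
As $w$ normalizes $C(\sigma)$, it is enough to prove $C(\sigma)\le M$.
Suppose that $c\in C(\sigma)\setminus M$. By Corollary \ref{cosets} we have
$c=bu$ with $b\in B$ and $u$ an involution, necessarily outside $M$. Then
$u=u^{-1}=c^{-1}b$, so
\[
\sigma^u=\sigma^b.
\]
In particular $\sigma\in M\cap M^u$, so both $\sigma$ and $u$ normalize
$H=B\cap B^u$. The commutator $[\sigma,u]=[\sigma,b]$ lies in $B$ and is
inverted by $u$, so it lies in $H$. Thus $L=H\langle\sigma,u\rangle$ is a
definable solvable group, with $L/H$ finite and abelian.

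Let $R$ be a maximal $\{2,p\}$-subgroup of $L$ containing $\sigma$. By (A)
we have $R\cap H=1$, so $R$ is abelian. By Fact \ref{hall}, $R$ contains a
conjugate of $u$. This contradicts (B).
\end{proof}

\subsection{The second generic subset}

Let $Y=\sigma C\oo(\sigma)$.

\begin{lemma}\label{second}
The set $Y^G$ is generic in $G$.
\end{lemma}

\begin{proof}
By Lemma \ref{key} we have $C\oo(\sigma)\le B\cap B^w$, so $C\oo(\sigma)$
has no element of order $p$, by (A). Let $y=\sigma a$ with
$a\in C\oo(\sigma)$. Then $y^p=a^p$, and the groups $d(y^p)\le d(a)$ are
both uniquely $p$-divisible, by Lemma \ref{lifting} (1). Hence
\[
\hbox{$a$ is the unique $p$th root of $y^p$ in $d(y^p)$.}
\]
If $y^g$ also lies in $Y$, say $y^g=\sigma a_1$, then this description gives
$a_1=a^g$, and so $\sigma^g=\sigma$. Thus $Y\cap Y^g=\emptyset$ for
$g\notin C(\sigma)$, and Lemma \ref{generic} applies with $L=C(\sigma)$.
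\end{proof}

By Lemmas \ref{first} and \ref{second}, the sets $(M^*)^G$ and $Y^G$ meet.
So there are $y\in Y$ and $g\in G$ with $y^g\in M^*$. By Lemma \ref{key} we
have $y^g\in M^g\cap M^{wg}$, and the definition of $M^*$ forces both $g$
and $wg$ into $M$. Then $w\in M$, contrary to its choice. So $(\dag)$ is
false, and Theorem \ref{main} is proved.\qed

\begin{thebibliography}{BBC}

\bibitem[ABF]{ABF}
T.~Alt\i nel, J.~Burdges and O.~Fr\'econ,
\emph{A Jordan decomposition for groups of finite Morley rank},
arXiv:1009.3160 (whose numbering we follow). See also
\emph{On Weyl groups in minimal simple groups of finite Morley rank},
Israel J. Math. \textbf{197} (2013), 377--407.

\bibitem[Be]{Be}
H.~Bender,
\emph{Transitive Gruppen gerader Ordnung, in denen jede Involution genau
einen Punkt festl\"a\ss t},
J. Algebra \textbf{17} (1971), 527--554.

\bibitem[BBC]{BBC}
A.~Borovik, J.~Burdges and G.~Cherlin,
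\emph{Involutions in groups of finite Morley rank of degenerate type},
Selecta Math. (N.S.) \textbf{13} (2007), 1--22.

\bibitem[BN]{BN}
A.~Borovik and A.~Nesin,
\emph{Groups of Finite Morley Rank},
Oxford Logic Guides 26, Oxford University Press, 1994.

\bibitem[Bu]{Bu}
J.~Burdges,
\emph{The Bender method in groups of finite Morley rank},
J. Algebra \textbf{312} (2007), 33--55.

\bibitem[BC]{BC}
J.~Burdges and G.~Cherlin,
\emph{Semisimple torsion in groups of finite Morley rank},
J. Math. Log. \textbf{9} (2009), 183--200.

\bibitem[BCJ]{BCJ}
J.~Burdges, G.~Cherlin and E.~Jaligot,
\emph{Minimal connected simple groups of finite Morley rank with strongly
embedded subgroups},
J. Algebra \textbf{314} (2007), 581--612; arXiv:0711.4165 (whose numbering
we follow).

\bibitem[BD]{BD}
J.~Burdges and A.~Deloro,
\emph{Weyl groups of small groups of finite Morley rank},
Israel J. Math. \textbf{179} (2010), 403--423.

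\bibitem[CJ]{CJ}
G.~Cherlin and E.~Jaligot,
\emph{Tame minimal simple groups of finite Morley rank},
J. Algebra \textbf{276} (2004), 13--79.

\bibitem[De]{De}
A.~Deloro,
\emph{Steinberg's torsion theorem in the context of groups of finite Morley
rank},
J. Group Theory \textbf{12} (2009), 709--710.

\bibitem[DJ]{DJ}
A.~Deloro and E.~Jaligot,
\emph{Involutive automorphisms of $N_\circ^\circ$-groups of finite Morley
rank},
Pacific J. Math. \textbf{285} (2016), 111--184; arXiv:1504.04593.

\end{thebibliography}

\end{document}
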